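\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{{\rm d}}
\newcommand{\bd}{{\rm bd}\,}
\newcommand{\inte}{{\rm int}\,}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\numberwithin{equation}{section}

\title{Sharp bounds for the mean number of normals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a planar convex body contains its centres of curvature, then the mean number of normals through its points is at most $2\pi/(\pi-\sqrt3)$, with equality only for Reuleaux triangles. The best bound known before was $6$. For arbitrary bodies of almost constant width, the sharp bound is twice as large. We also determine, in every dimension, the centrally symmetric polytopes with the largest mean number of normals.
\end{abstract}

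\maketitle

\section{Introduction}

A \emph{normal} of a convex body $K\subset\R^d$ is a line that meets a supporting hyperplane orthogonally at a point of $K$. For $p\in\inte K$, let $N(K,p)$ count the boundary points $x$ at which $x-p$ is an outer normal vector. The mean number of normals of $K$ is
\[
N(K):=\frac1{V_d(K)}\int_K N(K,p)\,\D p,
\]
where $V_d$ is the volume. The problem of finding its extreme values goes back to Santal\'o \cite{San44}; its history is told by Domokos and L\'angi \cite{DL14}. For planar bodies of constant width, Santal\'o and Chakerian \cite{Cha84} obtained the sharp upper bound
\[
\lambda:=\frac{2\pi}{\pi-\sqrt3}=4.4576\ldots
\]
Hann \cite{Han93} proved three estimates in the plane: $N(K)\le12$ in general, $N(K)\le 8$ if $K$ is centrally symmetric, and $N(K)\le6$ if $K$ contains its centres of curvature. The second one extends to $N(K)\le 3^d-1$ in $\R^d$. Hug \cite{Hug95} showed that the bounds $12$ and $3^d-1$ need no regularity assumptions.

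Each of these estimates leaves a problem. The constants $12$ and $6$ are still listed as the best known ones in \cite[Section 4]{DL14}, where it is asked whether $N(K)>8$ can occur in the plane. The bound $3^d-1$ is attained by cubes, but the polytopes attaining it have been determined only for $d=2$, where they are the centrally symmetric polygons inscribed in a circle \cite{Hug95}. Hann \cite{Han96} suggested that the same description holds in all dimensions. Domokos and L\'angi \cite[Theorem 2]{DL14} refuted this, by showing that an extremal polytope has to be a zonotope.

Our main result gives the sharp form of Hann's third estimate. The class of bodies in question is defined in Section \ref{prel}. It comprises the smooth bodies considered by Hann and all bodies of constant width.

\begin{Theorem}\label{Thm1}
If a convex body $K\subset\R^2$ contains its centres of curvature, then
\[
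N(K)\le\frac{2\pi}{\pi-\sqrt3}.
\]
Equality holds if and only if $K$ is a Reuleaux triangle. The constant cannot be lowered for bodies with smooth boundary of positive curvature.
\end{Theorem}

As in the work of Chakerian and Hann, the area formula bounds $N(K)$ by the ratio $V_2(K-K)/V_2(K)$. The constant $6$ comes from the difference body inequality. We replace that inequality by an extension of the Blaschke--Lebesgue theorem, in which constant width is relaxed to an upper bound on the radius of curvature (Proposition \ref{BL}).

Without a curvature condition, the optimal constant doubles, even arbitrarily close to the bodies of constant width.

\begin{Theorem}\label{Thm2}
There is a number $\varepsilon>0$ such that every convex body $K\subset\R^2$ whose minimal width is at least $1-\varepsilon$ times its diameter satisfies
\[
N(K)\le\frac{4\pi}{\pi-\sqrt3}=8.9152\ldots
\]
The constant is sharp: it is the limit of $N(P_j)$ for every sequence of convex polygons $P_j$ converging to a Reuleaux triangle.
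\end{Theorem}

In particular, $N(K)>8$ does occur. That polygonal approximation tends to increase $N$ was already observed in \cite{DL14}. The last result settles the equality problem for polytopes.

\begin{Theorem}\label{Thm3}
A centrally symmetric $d$-polytope $P\subset\R^d$, $d\ge2$, satisfies $N(P)=3^d-1$ if and only if $P$ is a zonotope whose vertices lie on a sphere.
\end{Theorem}

We do not solve Santal\'o's problem for unrestricted planar bodies. Theorem \ref{Thm2} suggests the following.

\vspace{3mm}

\noindent{\bf Question.} Is $N(K)\le 4\pi/(\pi-\sqrt3)$ for every convex body $K\subset\R^2$?

\vspace{3mm}

An example in Section \ref{example} shows that a positive answer would hold only by a narrow margin.

\section{Preliminaries}\label{prel}

Convex bodies are assumed to have interior points. We write $F(K,v)$ for the support set of $K$ with outer normal vector $v\ne o$, and $B^2$ for the unit disc. For the standard facts of convexity used below, see \cite{Sch14}.

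Let $K\subset\R^2$ be a convex body. Put $u(\theta)=(\cos\theta,\sin\theta)$, let $h(\theta)$ be the support function of $K$ at $u(\theta)$, and set
\[
w(\theta):=h(\theta)+h(\theta+\pi),\qquad q(\theta):=h(\theta)-h(\theta+\pi).
\]
Thus $w$ is the width function, which is also the support function of $K-K$. From $V_2(K)=\frac12\int_0^{2\pi}(h^2-h'^2)$ we get
\begin{equation}\label{area}
V_2(K-K)=\int_0^\pi(w^2-w'^2),\qquad 4V_2(K)=V_2(K-K)-\int_0^\pi(q'^2-q^2).
\end{equation}
For all but countably many $\theta$, the set $F(K,u(\theta))$ is the single point $x(\theta)=h(\theta)u(\theta)+h'(\theta)u'(\theta)$. If $h'$ is Lipschitz, then the radius of curvature $\rho:=h+h''\ge0$ exists almost everywhere, and $x'=\rho u'$. We say that $K$ \emph{contains its centres of curvature} if $h'$ is Lipschitz and $x(\theta)-\rho(\theta)u(\theta)\in K$ for almost all $\theta$. Corners are allowed. We abbreviate $\rho_1(\theta):=\rho(\theta)$ and $\rho_2(\theta):=\rho(\theta+\pi)$, so that
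\begin{equation}\label{rho}
\rho_1+\rho_2=w+w'',\qquad \rho_1-\rho_2=q+q''.
\end{equation}

Throughout, $\beta:=\pi/3$. After a rigid motion we can always assume that
\begin{equation}\label{hex}
q(j\beta)=0\qquad\text{for all integers }j.
\end{equation}
Indeed, $q(\theta)-q(\theta+\beta)+q(\theta+2\beta)$ is unaffected by translations of $K$ and changes sign when $\theta$ increases by $\beta$. Rotate $K$ so that this expression vanishes at $\theta=0$, and then translate $K$ so that $q(0)=q(\beta)=0$. This is the classical construction of a circumscribed centrally symmetric hexagon, which Chakerian \cite{Cha66} used to prove the Blaschke--Lebesgue theorem.

On $[0,\beta]$ we use the nonnegative symmetric kernel
\[
G(s,t):=\frac{\sin(\min\{s,t\})\,\sin(\beta-\max\{s,t\})}{\sin\beta}.
\]
For bounded $f$, the function $v=Gf:=\int_0^\beta G(\cdot,t)f(t)\,\D t$ solves $v''+v=-f$ with $v(0)=v(\beta)=0$. Integration by parts gives
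\begin{equation}\label{green}
\int_0^\beta(v'^2-v^2)=\int_0^\beta f\,Gf.
\end{equation}
The function $\varphi:=G1$ is given by $\varphi(t)=\frac2{\sqrt3}\cos(t-\beta/2)-1$. Its mean value on $[0,\beta]$ is
\[
c:=\frac{2\sqrt3}{\pi}-1=1-\frac4\lambda .
\]
It is well approximated by a parabola:
\begin{equation}\label{par}
\frac{39}{40}\,\varphi(t)\le\frac{\sqrt3}{\pi}\,t(\beta-t)\le\varphi(t)\qquad\text{for }0\le t\le\beta.
\end{equation}
To see this, put $\tau=t-\beta/2$. The quotient of $\varphi$ by the parabola is
\[
\frac{2\pi}3\cdot\frac{\cos\tau-\cos(\beta/2)}{(\beta/2)^2-\tau^2}.
\]
Since $s\mapsto\cos\sqrt s$ is convex on $[0,\beta^2/4]$, this decreases in $|\tau|$. It falls from $1.0234\ldots<40/39$ at $\tau=0$ to the limit $1$ at $|\tau|=\beta/2$.

\section{Normal chords}

For a convex body $K\subset\R^2$, let $\ell(\theta)$ be the length of the chord of $K$ that starts at $x(\theta)$ and has direction $-u(\theta)$. Define
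\[
J(K):=\frac12\int_0^{2\pi}\ell(\theta)^2\,\D\theta.
\]
Clearly $\ell\le w$. Moreover, $\ell(\theta)u(\theta)\in K-K$, and therefore
\begin{equation}\label{JD}
J(K)\le V_2(K-K).
\end{equation}
The formulas in the next lemma are essentially those of \cite{Cha84,Han93,Hug95}. We prove them in the generality needed here.

\begin{Lemma}\label{L1}
{\rm (a)} Every convex body $K\subset\R^2$ satisfies $V_2(K)N(K)\le2J(K)$, with equality if $K$ is a polygon.

{\rm (b)} If $K$ contains its centres of curvature, then
\[
V_2(K)N(K)=\frac12\int_0^{2\pi}\big(\rho^2+(\ell-\rho)^2\big)\le J(K).
\]
\end{Lemma}

\begin{proof}
(a) Parametrize $\bd(K+B^2)$ by arc length as $y(s)+u(\theta(s))$, where $u(\theta(s))$ is an outer normal vector of $K$ at $y(s)\in\bd K$. The functions $y$ and $\theta$ are Lipschitz. Almost everywhere, $y'=\sigma u'(\theta)$ with $\sigma\ge0$ and $\theta'\ge0$. Let $L(s)$ be the length of the chord from $y(s)$ in direction $-u(\theta(s))$. The Lipschitz map
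\[
\Phi(s,t):=y(s)-t\,u(\theta(s)),\qquad 0<t<L(s),
\]
has Jacobian $|\sigma-t\theta'|$, and each $p\in\inte K$ has $N(K,p)$ preimages. By the area formula \cite[3.2.5]{Fed69}, almost every $p$ has finitely many preimages, and at each of them $\sigma-t\theta'$ exists and is not zero.

These preimages correspond to the zeros of the periodic function $s\mapsto\langle y(s)-p,u'(\theta(s))\rangle$, whose derivative at such a zero is $\sigma-t\theta'$. Hence this derivative is negative at exactly half of them. A second application of the area formula gives
\[
\int_KN(K,p)\,\D p=2\int\!\!\int_0^{L(s)}(t\theta'-\sigma)_+\,\D t\,\D s\le\int L^2\theta'\,\D s=2J(K).
\]
For a polygon, $\sigma\theta'=0$ almost everywhere, so equality holds.

(b) We can now use $\theta$ as the parameter. The area formula, applied to $(\theta,t)\mapsto x(\theta)-tu(\theta)$, gives $V_2(K)N(K)=\int_0^{2\pi}\int_0^{\ell}|\rho-t|\,\D t\,\D\theta$. The assertion follows from $0\le\rho\le\ell$.
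\end{proof}

\begin{Lemma}\label{L2}
If $K_j\to K$ in the Hausdorff metric, then $J(K)\le\liminf J(K_j)$.
\end{Lemma}

\begin{proof}
Disregard the countably many $\theta$ for which $u(\theta)$ is parallel or orthogonal to an edge of one of these bodies. For the other $\theta$, the support points $x_j(\theta)$ of $K_j$ converge to $x(\theta)$. If $0<t<\ell(\theta)$, then $x(\theta)-tu(\theta)\in\inte K$, so that $x_j(\theta)-tu(\theta)\in K_j$ for large $j$. Fatou's lemma completes the proof.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}

The theorem will follow from an inequality for the difference body. For bodies of constant width, it reduces to the Blaschke--Lebesgue theorem.

\begin{Proposition}\label{BL}
Let $K\subset\R^2$ be a convex body such that $h'$ is Lipschitz and $\rho\le w$ almost everywhere. Then
\[
V_2(K-K)\le\lambda V_2(K),
\]
with equality if and only if $K$ is a Reuleaux triangle.
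\end{Proposition}

\begin{proof}
We assume \eqref{hex} and $\max w=1$. Integrals without limits extend over $[0,\pi]$. Put $a:=\min w$, $z:=w|w''|$, and
\[
W:=\int w^2,\quad E:=\int w'^2,\quad Z:=\int z,\quad Q:=\int(q'^2-q^2).
\]
By \eqref{area} and $c=1-4/\lambda$, the inequality to be proved is
\begin{equation}\label{goal}
Q\le c\,(W-E).
\end{equation}

Let $g:=q+q''$. Since $0\le\rho_1,\rho_2\le w$, relations \eqref{rho} give $|g|\le w+w''$ and $|g|\le w-w''$. Thus $|g|\le w-|w''|$, and consequently
\begin{equation}\label{g}
|w''|\le w\le1,\qquad 0\le z\le1,\qquad g^2\le w^2-z.
\end{equation}

We need three estimates for the $\pi$-periodic function $w$:
\begin{equation}\label{three}
Z-E\ge\frac{4a}{\sqrt\pi}\sqrt E,\qquad \sqrt E\ge\frac{2(1-a)}{\sqrt\pi},\qquad a>\frac13.
\end{equation}
For the first, let $M:=\int|w''|$. The function $w'$ has mean zero and takes its values in an interval of length $M/2$, so $E\le\pi(M/4)^2$. As $E=-\int ww''$ and $\int w''=0$, we have
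\[
Z-E=\int w\,(|w''|+w'')\ge aM\ge 4a\sqrt{E/\pi}.
\]
The second estimate follows from $2(1-a)\le\int|w'|\le\sqrt{\pi E}$. For the third, choose a maximum point and a minimum point of $w$ at distance at most $\pi/2$. Since $w'$ vanishes at both and $|w''|\le1$, we get $1-a\le\pi^2/16<2/3$.

\vspace{2mm}

\noindent\emph{Case 1: $a<2/3$.} The Fourier series of $q$ has only odd frequencies $k$, and $k^2-1\le(k^2-1)^2/8$ for these. Hence $Q\le\frac18\int g^2\le\frac18(W-Z)$. By \eqref{three},
\[
Z-E\ge\frac8\pi\,a(1-a)\ge\frac{16}{9\pi},
\]
so that $Q\le\frac18(W-E)-\frac2{9\pi}$. On the other hand, $W-E\le\pi$ gives
\[
\Big(\frac18-c\Big)(W-E)\le\frac{9\pi}8-2\sqrt3=0.0701\ldots<0.0707\ldots=\frac2{9\pi}.
\]
Thus \eqref{goal} holds with strict inequality.

\vspace{2mm}

\noindent\emph{Case 2: $a\ge2/3$.} By \eqref{hex}, we have $q=-Gg$ on $[0,\beta]$. From \eqref{green} and the symmetry of $G$,
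\begin{equation}\label{schur}
\int_0^\beta(q'^2-q^2)=\int_0^\beta\varphi g^2-\frac12\int_0^\beta\!\!\int_0^\beta G(s,t)\big(g(s)-g(t)\big)^2\,\D s\,\D t.
\end{equation}
The same holds on $[\beta,2\beta]$ and $[2\beta,\pi]$. Extending $\varphi$ with period $\beta$ and using \eqref{g}, we obtain
\begin{equation}\label{Q1}
Q\le\int\varphi g^2\le\int\varphi w^2-\int\varphi z.
\end{equation}

Let $\psi$ be the $\beta$-periodic extension of $\frac{\sqrt3}\pi t(\beta-t)-\varphi(t)$. Both $\psi$ and $\psi'$ vanish at $0$ and $\beta$, so $\psi$ is of class $C^2$. Further, $\psi''=\varphi-c$, and $-\varphi/40\le\psi\le0$ by \eqref{par}. Two integrations by parts give
\begin{equation}\label{Q2}
\int\varphi w^2-cW=2\int\psi\,(ww''+w'^2)\le\frac1{20}\int\varphi z.
\end{equation}

The increasing rearrangement of $\varphi$ on $[0,\pi]$ is $\varphi^*(s)=\varphi(s/6)$. It is concave, vanishes at $0$, and has integral $c\pi$. Since $0\le z\le1$, it follows that
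\begin{equation}\label{Q3}
\int\varphi z\ge\int_0^Z\varphi^*\ge\Big(\frac Z\pi\Big)^2\int_0^\pi\varphi^*=\frac{c}{\pi}Z^2.
\end{equation}
Finally, the first two estimates in \eqref{three} yield
\[
Z\ge\Big(\frac{4a}{\sqrt\pi}+\sqrt E\Big)\sqrt E\ge\frac{2(1+a)}{\sqrt\pi}\sqrt E\ge\frac{10}{3\sqrt\pi}\sqrt E.
\]
Combining this with \eqref{Q1}--\eqref{Q3}, we arrive at
\[
Q\le cW-\frac{19c}{20\pi}Z^2\le cW-\frac{95}{9\pi^2}\,cE.
\]
As $9\pi^2<95$, inequality \eqref{goal} follows, and it is strict unless $E=0$.

Suppose that equality holds in \eqref{goal}. Then $w=1$. By \eqref{Q1} and \eqref{schur}, $g$ is almost everywhere equal to a constant $\pm1$ on each interval $[j\beta,(j+1)\beta]$, and there $q=\mp\varphi$. The signs alternate, because $q'$ is continuous. By \eqref{rho}, $\rho$ takes the values $1$ and $0$ alternately on six consecutive intervals of length $\pi/3$. Hence $K$ is a Reuleaux triangle. Conversely, a Reuleaux triangle of width $1$ has area $(\pi-\sqrt3)/2$, and its difference body is $B^2$.
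\end{proof}

Now let $K$ contain its centres of curvature. Then $\rho\le\ell\le w$ almost everywhere. Lemma \ref{L1}(b), inequality \eqref{JD} and Proposition \ref{BL} give
\[
V_2(K)N(K)\le J(K)\le V_2(K-K)\le\lambda V_2(K),
\]
and equality forces $K$ to be a Reuleaux triangle. For the Reuleaux triangle $R$ of width $1$ we have $\ell=1$ and $\rho\in\{0,1\}$, so that $V_2(R)N(R)=\pi$ and $N(R)=\lambda$.

Convolve the support function of $R$ with positive smooth approximate identities. This produces bodies of constant width $1$ with smooth radii of curvature in $(0,1)$, which converge in $L^2$ to that of $R$. By Lemma \ref{L1}(b), their mean numbers of normals tend to $\lambda$.
\qed

\vspace{3mm}

\noindent{\bf Remark.} For a strictly convex body $K\subset\R^2$, the mean number of affine diameters through a point is at most $V_2(K-K)/(2V_2(K))\le3$; see \cite{Cha84} and, without smoothness assumptions, \cite{BHS16}. For the bodies of Proposition \ref{BL}, the bound $3$ can therefore be replaced by $\pi/(\pi-\sqrt3)$.

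\section{Proof of Theorem \ref{Thm2}}

We show that, for sufficiently small $\varepsilon>0$,
\begin{equation}\label{Jl}
1-\varepsilon\le w\le1\quad\Longrightarrow\quad J(K)\le\lambda V_2(K).
\end{equation}
By Lemma \ref{L1}(a), this gives $N(K)\le2\lambda$. If polygons $P_j$ converge to the Reuleaux triangle $R$, then Lemmas \ref{L1}(a) and \ref{L2} give
\[
\liminf N(P_j)\ge 2J(R)/V_2(R)=2\lambda,
\]
and the second assertion of the theorem follows as well.

Convolution of $h$ with a probability density preserves the bounds on $w$. In view of Lemma \ref{L2}, we may therefore assume that $h$ is smooth. We also assume \eqref{hex}. The vector
\begin{equation}\label{chord}
x(\theta)-x(\theta+\pi)=wu+w'u'
\end{equation}
has length at most $1$, and hence $|w'|\le\sqrt{2\varepsilon}$.

Put $\ell_1(t):=\ell(t)$ and $\ell_2(t):=\ell(t+\pi)$. By \eqref{area}, it suffices to prove
\begin{equation}\label{local}
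\frac12\int(\ell_1^2+\ell_2^2)\le\frac\lambda4\int(w^2-w'^2+q^2-q'^2)
\end{equation}
on each of the intervals $[j\beta,(j+1)\beta]$, $j=0,1,2$. After a rotation, the interval is $[0,\beta]$. In the rest of this section, integrals without limits extend over this interval. We write
\[
\mu:=\lambda-2,\qquad \tau:=t-\beta/2,\qquad X:=\int\rho_1\,G\rho_2\ge0,
\]
and we let $\bar w$ be the solution of $\bar w''+\bar w=0$ that agrees with $w$ at $0$ and $\beta$.

\begin{Lemma}\label{L3}
We have
\[
\frac\lambda4\int(w^2-w'^2+q^2-q'^2)\ge\int\Big(w^2-\frac\lambda2w'^2-\mu\tau ww'\Big)+\lambda X.
\]
\end{Lemma}

\begin{proof}
By \eqref{rho} and \eqref{hex}, $G(\rho_1+\rho_2)=\bar w-w$ and $G(\rho_1-\rho_2)=-q$. Applying \eqref{green} to both functions, we get
\begin{align*}
\int(q'^2-q^2)+4X&=\int\big((\bar w-w)'^2-(\bar w-w)^2\big)\\
&=\int(\bar w^2-\bar w'^2)-\int(w^2-w'^2).
\end{align*}
With $w_0=w(0)$ and $w_1=w(\beta)$,
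\begin{align*}
\int(\bar w^2-\bar w'^2)&=\frac{2w_0w_1-(w_0^2+w_1^2)\cos\beta}{\sin\beta}\\
&\le\frac{w_0^2+w_1^2}{\sqrt3}=(1+c)\int(\tau w^2)'.
\end{align*}
Therefore,
\[
\int(w^2-w'^2+q^2-q'^2)\ge\int\big((1-c)w^2-2w'^2-2(1+c)\tau ww'\big)+4X.
\]
It remains to note that $(1-c)\lambda=4$ and $(1+c)\lambda=2\mu$.
\end{proof}

Thus \eqref{local} is a consequence of
\begin{equation}\label{star}
\frac12\int(w^2-\ell_1^2)+\frac12\int(w^2-\ell_2^2)+\lambda X\ge\int\Big(\mu\tau ww'+\frac\lambda2w'^2\Big).
\end{equation}
All three terms on the left are nonnegative, and the right side is $O(\sqrt\varepsilon)$. Fix $\eta\in(0,10^{-3})$ so small that
\begin{equation}\label{eta}
\varphi(s)-10\eta\ge0.54\,s(\beta-s)\qquad\text{for }\frac{\beta}{100}\le s\le\frac{99\beta}{100}.
\end{equation}
This is possible by \eqref{par}, because $\sqrt3/\pi>0.55$. If $X\ge\eta$, then \eqref{star} holds for all sufficiently small $\varepsilon$. So we assume that $X<\eta$ and $\varepsilon\le\eta$. The next lemma expresses that one of the two opposite boundary arcs is then almost a corner.

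\begin{Lemma}\label{L4}
After replacing $K$ by $-K$ if necessary,
\[
\lambda X\ge\frac{3\pi}4\int s(\beta-s)\rho_2(s)\,\D s.
\]
\end{Lemma}

\begin{proof}
The functions $v_i:=G\rho_i$ are nonnegative and vanish at $0$ and $\beta$. They are concave, since $v_i''=-v_i-\rho_i$. As $\bar w\ge(1-\varepsilon)(1+\varphi)$, we have
\[
v_1+v_2=\bar w-w\ge\varphi-2\eta.
\]
Replacing $K$ by $-K$ interchanges the indices, so we may assume $v_1(\beta/2)\ge v_2(\beta/2)$. Then $v_1(\beta/2)\ge1/14$. With $\delta(s):=\min\{s,\beta-s\}$, concavity gives $v_1\ge\delta/8$. Since $G(s,t)\le\delta(s)$, we obtain
\[
v_2(t)\le\int\delta\rho_2\le8\int v_1\rho_2=8X<8\eta
\]
for all $t$, and hence $v_1\ge\varphi-10\eta$. By \eqref{eta}, and by concavity near the two endpoints, $v_1(s)\ge0.53\,s(\beta-s)$ on all of $[0,\beta]$. Now use $X=\int v_1\rho_2$ and $0.53\,\lambda>3\pi/4$.
\end{proof}

Next we estimate the normal chords. Let $t\in[0,\beta]$ with $w'(t)\ge0$. The endpoint $y=x(t)-\ell_1(t)u(t)$ belongs to $K$, so
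\begin{align*}
\langle y-x(t+\pi),u(0)\rangle&\ge\langle x(\pi)-x(t+\pi),u(0)\rangle=-m(t),\\
m(t)&:=\int_0^t\rho_2(s)\sin s\,\D s.
\end{align*}
By \eqref{chord}, this says that
\[
(w-\ell_1)\cos t\ge w'\sin t-m(t).
\]
On $[0,\beta]$ we have $t\cos t\le\beta\sin t\cos t/\sin\beta<0.61$. We multiply the previous inequality by $3t/2$ and use $w-\ell_1\ge0$, to get
\[
w-\ell_1\ge\xi:=k(t)w'-\tfrac32\,t\,m(t),\qquad k(t):=\tfrac32\,t\sin t.
\]
Since $w\le1$ and $k^2\le2$, it follows that
\[
\tfrac12(w^2-\ell_1^2)\ge w\xi_+-\tfrac12\xi_+^2\ge k(t)ww'-\tfrac32\,t\,m(t)-w'^2.
\]
The function $k(t)-\mu\tau$ is decreasing, because $k'<2.3<\mu$. Its value at $\beta$ is $\sqrt3\pi/4-\mu\pi/6>1/15$. For small $\varepsilon$ we have $w/15\ge(1+\lambda/2)|w'|$, and we conclude that
\begin{equation}\label{point}
\tfrac12(w^2-\ell_1^2)+\tfrac32\,t\,m(t)\ge\mu\tau ww'+\tfrac\lambda2w'^2.
\end{equation}

If $w'(t)<0$, we argue in the same way with $u(\beta)$ in place of $u(0)$. This amounts to the reflection $t\mapsto\beta-t$, which leaves $\tau w'$ unchanged. We obtain \eqref{point} with $t\,m(t)$ replaced by $(\beta-t)\tilde m(t)$, where
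\[
\tilde m(t):=\int_t^\beta\rho_2(s)\sin(\beta-s)\,\D s.
\]
By Fubini's theorem and $\sin s\le s$,
\begin{align*}
&\frac32\int\big(t\,m(t)+(\beta-t)\tilde m(t)\big)\,\D t\\
&\qquad\le\frac34\int s(\beta-s)\big((\beta+s)+(2\beta-s)\big)\rho_2(s)\,\D s\\
&\qquad=\frac{3\pi}4\int s(\beta-s)\rho_2(s)\,\D s.
\end{align*}
By Lemma \ref{L4}, this is at most $\lambda X$. Integrating \eqref{point} and its reflected version over the respective parts of $[0,\beta]$ now yields \eqref{star}. This proves \eqref{Jl}.
\qed

\section{Proof of Theorem \ref{Thm3}}

Let $P=-P$, and let $\pi_P$ be the nearest-point map of $P$. We start from Hann's argument, in the form recalled in \cite{DL14}. For a proper face $F$ of $P$, let $U_F$ be the set of points $x-v\in P$, where $x\in F$ and $v$ lies in the normal cone of $P$ at $F$. Then $V_d(P)N(P)=\sum_FV_d(U_F)$. Reflect each $U_F$ in the affine hull of $F$. The reflected sets do not overlap each other or $P$, and together with $P$ they form the closed set
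\[
P^*:=\{y\in\R^d:2\pi_P(y)-y\in P\}\subset2P-P=3P.
\]
Hence $N(P)=V_d(P^*)/V_d(P)-1$, and $N(P)=3^d-1$ if and only if $P^*=3P$.

We claim that $P^*=3P$ is equivalent to the condition
\begin{equation}\label{refl}
2v-x\in P\qquad\text{whenever }v\in\bd P\text{ and }x\in F(P,v).
\end{equation}
Assume $P^*=3P$, and let $v,x$ be as in \eqref{refl}. Choose $t>0$ with $x+tv\in\bd(3P)$. As $x+tv\in(1+t)P$, we have $t\ge2$. The point of $P$ nearest to $x+tv$ is $x$, so $x-tv\in P$. By convexity $x-2v\in P$, and by symmetry $2v-x\in P$.

Conversely, assume \eqref{refl}, and let $y\in3P\setminus P$. Write $y=x+tv$ with $x=\pi_P(y)$, $v\in\bd P$ and $t>0$. Let $\{\langle\cdot,e\rangle=1\}$ be a hyperplane supporting $P$ at $v$. It contains $x$, because $v$ is the midpoint of the points $x$ and $2v-x$ of $P$. Thus $1+t=\langle y,e\rangle\le3$, and $x-tv\in[x,x-2v]\subset P$. This means that $y\in P^*$, and the claim is proved.

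Suppose now that \eqref{refl} holds. Let $F$ be a proper face, and let $v$ be its point nearest to $o$. Then $\langle y,v\rangle\ge\|v\|^2$ for all $y\in F$. If $x\in F(P,v)$, then $x$ and $2v-x$ both lie in $F$, since $F$ is a face containing their midpoint. It follows that $\langle x,v\rangle=\|v\|^2$, and hence that $F\subset F(P,v)$. Applying \eqref{refl} to all $x\in F$, we see that $F$ is symmetric about $v$. Moreover, $F-v$ is orthogonal to $v$. In particular, the endpoints of each edge have the same norm, so all vertices lie on a sphere. Since $P$ and all its faces are centrally symmetric, $P$ is a zonotope \cite[Section 3.5]{Sch14}.

For the converse, let $P=\sum_i[-z_i,z_i]$, with $z_i\ne o$, be inscribed in a sphere. The centre of the sphere is necessarily $o$. Each proper face has the form
\[
F=c_F+\sum_{i\in S}[-z_i,z_i],\qquad c_F=\sum_{i\notin S}\epsilon_iz_i,\quad\epsilon_i=\pm1.
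\]
Let $y$ be a vertex of $F$. From $\|y\|=\|2c_F-y\|$ we get $\langle c_F,y-c_F\rangle=0$. As this holds for every vertex of $F$, we have $\langle c_F,z_i\rangle=0$ for $i\in S$. For $i\notin S$, the point $y-2\epsilon_iz_i\ne y$ lies in $P$, and so $\epsilon_i\langle y,z_i\rangle>0$. Averaging over the vertices $y$ and $2c_F-y$ gives $\epsilon_i\langle c_F,z_i\rangle>0$. These relations show that $F(P,c_F)=F$.

By barycentric subdivision, every $v\in\bd P$ is a convex combination $\sum_jt_jc_{F_j}$, with positive coefficients, for some chain $F_0\subset\dots\subset F_k$ of proper faces. Then $F(P,v)=\bigcap_jF_j=F_0$. For $x\in F_0$ we have $2c_{F_j}-x\in F_j$, and therefore
\[
2v-x=\sum_jt_j(2c_{F_j}-x)\in P.
\]
Thus \eqref{refl} holds.
\qed

\section{A nearly extremal body}\label{example}

Let $K$ arise from a Reuleaux triangle of width $1$ when one arc is replaced by its chord. Its diameter is $1$, its minimal width is $\sqrt3/2$, and
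\[
V_2(K)=\frac\pi3-\frac{\sqrt3}4,\qquad V_2(K-K)=\frac{2\pi}3+\frac{\sqrt3}2.
\]
The ratio of these areas is $4.82\ldots>\lambda$. So the conclusion of Proposition \ref{BL} fails for $K$, and the proof of Theorem \ref{Thm1} does not apply.

The two arcs contribute $\pi/3$ to $J(K)$. The normal chords from their common vertex sweep out the equilateral triangle. At each of the other two vertices the interior angle is $\pi/2$, and the normal chords sweep out all of $K$. Hence
\[
J(K)=\frac\pi3+\frac{\sqrt3}4+2V_2(K)=\pi-\frac{\sqrt3}4.
\]
By Lemmas \ref{L1}(a) and \ref{L2}, polygons $P_j$ converging to $K$ satisfy
\[
\liminf N(P_j)\ge\frac{2(12\pi-3\sqrt3)}{4\pi-3\sqrt3}=8.82\ldots
\]
This is only about one percent below the constant of Theorem \ref{Thm2}, although $K$ is far from having constant width.

\end{document}
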